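\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{step}{Step}
\newtheorem*{case}{Case}
\numberwithin{equation}{section}

\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
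\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\setenumerate{label=(\arabic*),font=\normalfont}

\title[Mukai pairs with cyclic Chern classes]{Classification of Mukai pairs of arbitrary corank with cyclic Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sE$ be an ample vector bundle on a Fano manifold $X$ with $c_1(\sE)=c_1(X)$, and suppose that each Chern class of $\sE$ is a multiple of a power of $c_1(X)$.
We classify such pairs in every dimension and every rank.
Either $\sE$ is a direct sum of line bundles, or it is the tangent bundle of a projective space, or it is one of five bundles on manifolds of dimension three and five.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a Fano manifold of dimension $n$ and $\sE$ an ample vector bundle of rank $r$ on $X$.
One calls $(X,\sE)$ a \emph{Mukai pair} if $c_1(\sE)=c_1(X)$, and $n-r+1$ its \emph{corank} \cite{Muk88,Kan17}.
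We say that $\sE$ \emph{splits} if it is a direct sum of line bundles.
A split pair is only a way of writing $-K_X$ as a sum of $r$ ample divisors.
The part of Mukai's problem which concerns vector bundles is therefore to find the non-split pairs.
This has been done one corank at a time.

\begin{theorem}\label{thm:known}
Let $(X,\sE)$ be a non-split Mukai pair.
\begin{enumerate}
\item \textnormal{(\cite{Fuj92,Pet90,Pet91,YZ90})} If $r\geq n$, then $(X,\sE)\simeq(\bP^n,T_{\bP^n})$.
\item \textnormal{(\cite{Wis89,PSW92}, cf.\ \cite{Occ05})} If $r=n-1$, then $n\leq4$.
The pairs with $n=3$ and $\rho_X=1$ are $(\bP^3,\sN(2))$ and $(Q^3,\sS_Q^*(1))$.
\item \textnormal{(\cite{Kan17})} If $r=n-2$ and $n\geq5$, then there are eight pairs.
Those with $n=5$ and $\rho_X=1$ are
\[
(Q^5,\sG(1)),\qquad (V_5,\sS_{V_5}^*(1)\oplus\cO(1)),\qquad (V_5,\sQ_{V_5}(1)).
\]
\end{enumerate}
\end{theorem}

The symbols are explained in Notation~\ref{not}.
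The proofs go through the possible degrees of minimal rational curves on $X$, and they grow rapidly with the corank.
Each step has brought new bundles related to representation theory, and Kanemitsu \cite{Kan17} expects further ones in larger corank.

The known pairs are of two kinds.
Some depend on extra cohomology of $X$.
For example, $c_2(\sQ_{V_5})$ is not proportional to the square of the hyperplane class.
Others, such as the null-correlation and Ottaviani bundles, live on manifolds with the Betti numbers of projective space.
These belong with Hartshorne's problem on the existence of indecomposable bundles of small rank.

We say that $\sE$ has \emph{cyclic Chern classes} if there is an ample divisor $H$ such that
\[
c_k(\sE)\in\bQ\cdot H^k\subset H^{2k}(X,\bQ)\quad\text{for all $k$}.
\]
This holds for every bundle of rank $r$ if $b_{2k}(X)\leq1$ for $k\leq r$.
In rank two, Fano bundles were studied on projective spaces and quadrics in \cite{APW94}, and on manifolds with $b_2=b_4=1$ in \cite{MOS14}.
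Two more bundles appear there:

\begin{theorem}[{\cite[Theorem~6.5]{MOS14}, \cite[Theorem~1.1]{Wat14}}]\label{thm:ranktwo}
Let $\sE$ be a vector bundle of rank two on a projective manifold $X$ with $\rho_X=1$ and $n\geq2$.
Assume that $\bP(\sE)$ has a second $\bP^1$-bundle structure.
Then, up to a twist, $(X,\sE)$ is $(\bP^2,T_{\bP^2})$, $(\bP^3,\sN)$, $(Q^3,\sS_Q^*)$, $(Q^5,\sC)$ or $(K(G_2),\sS_K^*)$.
\end{theorem}

In this paper we show that the pairs of the second kind have all been found.
There is no restriction on the dimension, the rank or the Picard number.
We also allow $c_1(\sE)$ to be smaller than $c_1(X)$.

\begin{theorem}\label{thm:main}
Let $X$ be a projective manifold and $\sE$ an ample vector bundle on $X$ with cyclic Chern classes.
Assume that $-(K_X+\det\sE)$ is nef.
Then $\sE$ splits unless $(X,\sE)$ is isomorphic to one of the following Mukai pairs:
\begin{enumerate}[label=(\alph*)]
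\item\label{a} $(\bP^n,T_{\bP^n})$ with $n\geq2$.
\item\label{b} $(\bP^3,\sN(2))$.
\item\label{c} $(Q^3,\sS_Q^*(1))$.
\item\label{d} $(Q^5,\sG(1))$.
\item\label{e} $(Q^5,\sC(3))$.
\item\label{f} $(K(G_2),\sS_K^*(1))$.
\end{enumerate}
\end{theorem}

\begin{remark}
The manifolds in the list have the Betti numbers of projective spaces, so all these pairs satisfy the hypothesis.
The last two have corank $4$.
Thus a Mukai pair of corank at least $5$ with cyclic Chern classes splits.

The hypothesis on Chern classes cannot be dropped.
Twists of the tautological bundles on Grassmannians, with line bundles added, give non-split Mukai pairs of unbounded corank.
We do not classify the pairs of this first kind.
For them we obtain only Theorem~\ref{thm:structure} below.
\end{remark}

\subsection{}
If $\rho_X=1$, then $-(K_X+\det\sE)$ is nef exactly when $K_X+\det\sE$ is not ample.
So Theorem~\ref{thm:main} is also a theorem of adjunction theory.
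Classical results on the ampleness of $K_X+\det\sE$, such as \cite{YZ90,AM97}, require $r$ to be close to $n$.
Here is a statement in the opposite range.

\begin{corollary}\label{cor:betti}
Let $X$ be a projective manifold of dimension $n$ and $\sE$ a non-split ample vector bundle of rank $r\leq n/2$.
If $b_{2r}(X)=1$, then $K_X+\det\sE$ is ample unless $(X,\sE)$ is the pair \ref{e} or \ref{f}.
\end{corollary}

The next statement applies to all smooth complete intersections of dimension at least three.

\begin{corollary}\label{cor:ci}
Let $X$ be a projective manifold of dimension $n\geq3$ with $b_{2k}(X)=1$ for $2k<n$.
Let $\sE$ be a non-split ample vector bundle such that $K_X+\det\sE$ is not ample.
Then one of the following holds:
\begin{enumerate}
\item $(X,\sE)$ is one of the pairs \ref{a}--\ref{f}.
\item $n$ is even, $X$ has a nonzero primitive algebraic class in the middle degree, and $\sE$ is a direct sum of line bundles and one bundle of rank $n/2$ or $n/2+1$.
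\end{enumerate}
\end{corollary}

Both ranks in (2) occur on $Q^6$ \cite{Kan17}.
For zero loci we obtain:

\begin{corollary}\label{cor:zero}
Let $X$ be a projective manifold with $b_{2k}(X)=1$ for $k\leq r$.
Let $Z\subset X$ be the zero scheme of a section of an ample vector bundle of rank $r$.
Assume that $Z$ is smooth of codimension $r$, that $\dim Z\geq4$ and that $K_Z$ is not ample.
Then $Z$ is a complete intersection of $r$ ample divisors.
\end{corollary}

\subsection{}
We describe the proof.
Fix an ample divisor $H$, and let $\tau$ be the largest number for which the $\bQ$-twisted bundle $\sF=\sE\langle-\tau H\rangle$ is nef.
Its tautological class defines a contraction $\varphi\colon\bP(\sE)\to Y$.
In \cite{PSW92,Kan17}, the main difficulty is to compare $\varphi$ with the minimal rational curves on $X$.
We avoid this comparison and read the structure of $\varphi$ from the last nonzero Chern class of $\sF$.
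The result makes no assumption on Chern classes.

\begin{theorem}\label{thm:structure}
Let $\sE$ be an ample vector bundle of rank $r\geq2$ on a projective manifold $X$ such that $-(K_X+\det\sE)$ is nef.
Let $b\geq0$ be the largest integer with $c_b(\sF)\neq0$ in $H^{2b}(X,\bQ)$.
Then one of the following holds:
\begin{enumerate}
\item\label{s1} $\sE\simeq\sM\oplus\sE'$ for a line bundle $\sM\equiv\tau H$.
\item\label{s2} $b=r$ and $\varphi$ is a $\bP^{r-1}$-bundle.
\item\label{s3} There is a nonzero effective cycle $S$ on $X$, of dimension $d\geq\max\{b,r-1\}$, such that $c_b(\sF)\cdot H^{d-b}\cdot S=0$.
\end{enumerate}
\end{theorem}

Section~\ref{sect:pre} collects the properties of $\varphi$ which follow from Mori theory.

Theorem~\ref{thm:structure} is proved in Section~\ref{sect:exc}.
Bloch and Gieseker \cite{BG71} deduced the nonvanishing of the Chern classes of an ample bundle from the hard Lefschetz theorem on its projectivization (see \cite{dCM02} for semismall contractions).
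We apply their idea to the intersection cohomology of $Y$.
It shows that the vanishing of Chern classes of $\sF$ forces the exceptional locus of $\varphi$ to be large.

For cyclic Chern classes \ref{s3} is impossible, and \ref{s1} allows induction on the rank.
Case \ref{s2} is treated in Sections~\ref{sect:sign} and \ref{sect:bundle}.
The Hodge--Riemann relations show that the Chern roots of $\sF$ are $r$ consecutive vertices of a regular $(n+1)$-gon.
Since the Chern classes are rational, either $r=n$ or the polygon is a square or a hexagon.
Only after this do we use Theorems~\ref{thm:known} and \ref{thm:ranktwo}, to identify the pairs.

Roots of unity were used in this way for rank two in \cite{MOS14,Wat14}.
A related computation in rank three is \cite[Lemma~2.10]{Kan16}.
The Mukai pairs with $\rho_X=1$ and a second $\bP^{r-1}$-bundle structure are the \emph{simple} pairs of \cite{Kan22}.
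Their general classification is the subject of the recent preprint \cite{Roof}, which we do not use.

The corollaries are proved in Section~\ref{sect:cor}.

\begin{notation}\label{not}
All varieties are complex, and $X$ is connected of positive dimension.
\begin{enumerate}
\item $\bP(\sE)$ is the bundle of one-dimensional quotients, $\pi\colon\bP(\sE)\to X$ the projection, and $\xi$ the tautological class.
We usually omit $\pi^*$.
\item For $\bQ$-twisted bundles we follow \cite{Laz04}.
If $x_i$ are the Chern roots of $\sE$, those of $\sE\langle-\tau H\rangle$ are $x_i-\tau H$.
\item $\Exc(\varphi)$ is the union of the positive-dimensional fibers of $\varphi$.
\item $Q^n$ is the smooth quadric.
$\sN$ is the null-correlation bundle on $\bP^3$, and $\sS_Q$ is the spinor bundle on $Q^3$.
\item $\sG$ is an Ottaviani bundle on $Q^5$ (rank $3$, $c_1=2$) \cite{Ott88}, and $\sC$ is a Cayley bundle on $Q^5$ (rank $2$, $c_1=-1$) \cite{Ott90}.
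\item $V_5\subset\Gr(2,5)$ is a smooth hyperplane section, and $K(G_2)\subset\Gr(2,7)$ is the five-dimensional contact manifold of type $G_2$.
The bundles $\sS_{V_5}$ and $\sS_K$ are the restrictions of the universal subbundle, and $\sQ_{V_5}$ is the restriction of the universal quotient bundle.
\end{enumerate}
\end{notation}

\section{Preliminaries}\label{sect:pre}

Until Section~\ref{sect:cor} we work in the following situation.

\begin{setting}\label{set}
$X$ is a projective manifold of dimension $n$, and $H$ is an ample divisor on $X$.
The bundle $\sE$ is ample of rank $r\geq2$, and $D=-(K_X+\det\sE)$ is nef.
We put $P=\bP(\sE)$ and $N=\dim P=n+r-1$.
\end{setting}

We have $-K_P=r\xi+D$.
Hence $X$ and $P$ are Fano manifolds, and
\begin{equation}\label{eq:length}
-K_P\cdot C\geq r\quad\text{for every curve $C\subset P$.}
\end{equation}
The nef cone of $P$ is rational polyhedral, so
\[
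\tau=\max\{\,t\mid\text{$\xi-tH$ is nef}\,\}
\]
is a positive rational number.
Put $\sF=\sE\langle-\tau H\rangle$ and $L=\xi-\tau H$.

By the base point free theorem, $L$ is the pullback of an ample $\bQ$-divisor under a morphism $\varphi\colon P\to Y$ with connected fibers onto a normal projective variety.
Since $L$ is not ample, $\Exc(\varphi)\neq\emptyset$.
Since $L$ is $\pi$-ample, $\pi$ is finite on each fiber of $\varphi$.
In particular these fibers have dimension at most $n$.

The Grothendieck relation reads
\begin{equation}\label{eq:groth}
\sum_{k=0}^r(-1)^kc_k(\sF)L^{r-k}=0\quad\text{in $H^{2r}(P,\bQ)$.}
\end{equation}

\begin{lemma}\label{lem:fiber}
Let $Z$ be an irreducible component of $\Exc(\varphi)$.
Then
\[
\dim Z-\dim\varphi(Z)\geq r-1.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem~1]{Kaw91}, $Z$ is covered by rational curves contracted by $\varphi$.
Take a general point $z\in Z$, lying on no other component of $\Exc(\varphi)$.
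Let $C$ have the least $\xi$-degree among the contracted rational curves through $z$.

The deformations of $C$ through $z$ are contracted, and by minimality they cannot break.
They form a proper family of dimension at least $-K_P\cdot C-2$.
By bend and break, only finitely many of them pass through a given second point.
Hence an irreducible component of the family sweeps out a subvariety through $z$ of dimension at least $-K_P\cdot C-1$ (cf.\ \cite[IV.2.6]{Kol96}).
This subvariety lies in $Z\cap\varphi^{-1}(\varphi(z))$.
Now apply \eqref{eq:length}.
\end{proof}

\begin{lemma}\label{lem:bundle}
Assume that every fiber of $\varphi$ has dimension at most $r-1$.
Then $\varphi$ is the contraction of an extremal ray $R$ with $D\cdot R=0$, and it is a $\bP^{r-1}$-bundle over a manifold of dimension $n$.
\end{lemma}

\begin{proof}
Choose an extremal ray $R$ with $L\cdot R=0$.
Its contraction $\psi\colon P\to Y'$ factors $\varphi$, and its length $\ell(R)$ is at least $r$ by \eqref{eq:length}.
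Let $Z$ be a component of $\Exc(\psi)$ and $\Sigma\subset Z$ a component of a nontrivial fiber.
The inequality of Ionescu and Wi\'sniewski \cite[Theorem~1.1]{Wis91} gives
\[
\dim Z+\dim\Sigma\geq N+\ell(R)-1.
\]
Hence $Z=P$, $\ell(R)=r$, and all fibers of $\psi$ have dimension $r-1$.
Then $Y'\to Y$ is finite with connected fibers, so $\psi=\varphi$.

A curve $C$ in $R$ with $(r\xi+D)\cdot C=r$ has $D\cdot C=0$.
So a general fiber $\Sigma$ satisfies $-K_\Sigma\equiv r\xi|_\Sigma$, and $(\Sigma,\xi|_\Sigma)\simeq(\bP^{r-1},\cO(1))$ by \cite{KO73}.
Since $\varphi$ is equidimensional, it is a $\bP^{r-1}$-bundle over a smooth base by \cite[Lemma~2.12]{Fuj87}.
\end{proof}

We shall use three standard facts on nef bundles.

\begin{lemma}[{\cite[Proposition~1.2]{CP91}, \cite[Section~1]{DPS94}}]\label{lem:nef}
Let $\mathscr V$ be a nef vector bundle on $X$.
\begin{enumerate}
\item\label{n1} A nonzero homomorphism $\mathscr V\to\cO_X$ is surjective.
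\item\label{n2} The kernel of such a homomorphism is nef.
\item\label{n3} If $\mathscr V^*$ is also nef, then $\mathscr V$ is trivial.
\end{enumerate}
\end{lemma}

In \ref{n3}, the bundle is an iterated extension of unitary flat bundles by \cite[Theorem~1.18]{DPS94}.
It is trivial because the Fano manifold $X$ is simply connected and has $H^1(\cO_X)=0$.

\section{Chern classes and the exceptional locus}\label{sect:exc}

In this section we prove Theorem~\ref{thm:structure}.
Let $b$ be as in that theorem, and put
\[
a=r-b,\qquad g=\sum_{k=0}^b(-1)^kc_k(\sF)L^{b-k}\in H^{2b}(P,\bQ).
\]
Then \eqref{eq:groth} becomes
\begin{equation}\label{eq:Lg}
L^a\cdot g=0.
\end{equation}

\subsection{A lower bound for the exceptional locus}

\begin{proposition}\label{prop:BG}
Assume that $b<r$ and $b<n$.
Then
\[
\dim\bigl(\Exc(\varphi)\cap\pi^{-1}(x)\bigr)\geq a-1
\]
for every $x\in X$.
In particular $\Exc(\varphi)$ has a component of dimension at least $n+a-1$.
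\end{proposition}

\begin{proof}
Suppose that the inequality fails at $x$.
Then a general linear subspace $\Lambda\simeq\bP^b$ of $\pi^{-1}(x)\simeq\bP^{r-1}$ is disjoint from $\Exc(\varphi)$.
Thus $\varphi$ is birational.
By Zariski's main theorem it maps $P\setminus\Exc(\varphi)$ isomorphically onto an open set $U\subset Y$.

By the decomposition theorem \cite[6.2.5]{BBD82},
\[
R\varphi_*\bQ_P[N]\simeq IC_Y\oplus\mathscr B,\qquad\mathscr B|_U=0.
\]
This exhibits $IH^*(Y,\bQ)$ as a direct summand of the $H^*(Y,\bQ)$-module $H^*(P,\bQ)$.
The class $[\Lambda]$ comes from $H_c^{2N-2b}(\varphi^{-1}(U),\bQ)$.
Since $\mathscr B|_U=0$, it lies in the summand $IH^{2N-2b}(Y,\bQ)$.

We have $N-2b=a+(n-1-b)\geq a$.
The class $L$ comes from an ample class on $Y$.
So the hard Lefschetz theorem for intersection cohomology \cite[6.2.10]{BBD82} says that
\[
L^{N-2b}\colon IH^{2b}(Y,\bQ)\longrightarrow IH^{2N-2b}(Y,\bQ)
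\]
is bijective.
Hence $[\Lambda]$ is divisible by $L^a$ in $H^*(P,\bQ)$, and $g\cdot\Lambda=0$ by \eqref{eq:Lg}.

On the other hand, classes of positive degree on $X$ vanish on $\Lambda$.
Therefore $g\cdot\Lambda=\xi^b\cdot\Lambda=1$, a contradiction.
\end{proof}

\subsection{A splitting criterion}

The following replaces the construction of sections of $\pi$ from minimal rational curves in \cite[Claim~4.1.1]{PSW92} and \cite[Section~1]{Kan17}.

\begin{proposition}\label{prop:split}
Assume that $\varphi$ has a fiber of dimension $n$.
Then $\sE\simeq\sM\oplus\sE'$ for a line bundle $\sM\equiv\tau H$.
\end{proposition}

\begin{proof}
Let $\sE\to\sQ$ be the last quotient in the Harder--Narasimhan filtration with respect to $H$.
Let $q$ be the rank of the torsion-free sheaf $\sQ$, and put $\sD=\det\sQ$.

\setcounter{step}{0}
\begin{step}
We show that $\sD\equiv q\tau H$.

Let $\Gamma\subset X$ be a general complete intersection curve of large multiples of $H$.
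By the theorem of Mehta and Ramanathan \cite{MR82}, the filtration restricts to the Harder--Narasimhan filtration of $\sE|_\Gamma$.
An $n$-dimensional fiber of $\varphi$ maps onto $X$, so it contains a curve over $\Gamma$.
Hence $\sF|_\Gamma$ is not ample.
By Hartshorne's criterion \cite[Theorem~6.4.15]{Laz04}, it has a quotient of nonpositive degree.
Therefore
\[
(\sD-q\tau H)\cdot H^{n-1}\leq0.
\]

The image of $\bigwedge^q\sE\to\sD$ is $\mathscr I\otimes\sD$ for a nonzero ideal $\mathscr I$.
Take a resolution $\beta\colon X'\to X$ with $\mathscr I\cO_{X'}=\cO_{X'}(-G)$.
Then $\beta^*\sD(-G)$ is a quotient of $\beta^*\bigwedge^q\sE$.
Since $\bigwedge^q\sF$ is nef, so is $\beta^*(\sD-q\tau H)-G$.
Thus $\sD-q\tau H$ is pseudoeffective.
As its degree is nonpositive, it is numerically trivial.
\end{step}

\begin{step}
We construct a surjection $\sE\to\sM$ with $\sM\equiv\tau H$.

By Step~1, the bundle $\bigwedge^q\sE\otimes\sD^{-1}$ is nef.
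Hence $\bigwedge^q\sE\to\sD$ is surjective by Lemma~\ref{lem:nef}~\ref{n1}, and it defines a section of $\bP(\bigwedge^q\sE)$.
This section lies in the Grassmann bundle of rank $q$ quotients over a dense open set, hence everywhere.
It gives a locally free quotient of $\sE$ which agrees generically with $\sQ$.
Both quotients are torsion-free, so they coincide.

The twisted bundle $\sQ\langle-\tau H\rangle$ is nef and has numerically trivial determinant.
Its dual is numerically its $(q-1)$-st exterior power, so the dual is nef as well.
By Lemma~\ref{lem:nef}~\ref{n3}, the bundle $\sQ\otimes\sQ^*$ is trivial.
Thus $\End(\sQ)\to\End(\sQ|_x)$ is an isomorphism of algebras for $x\in X$.
An idempotent of rank one gives a line bundle $\sM$ which is a direct summand of $\sQ$.
Both $\sM-\tau H$ and $\tau H-\sM$ are nef, so $\sM\equiv\tau H$.
\end{step}

\begin{step}
Let $\sE'$ be the kernel of $\sE\to\sM$.
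By Lemma~\ref{lem:nef}~\ref{n2}, the bundle $\sE'\otimes\sM^{-1}$ is nef.
So $\sE'$ is ample.
If $\xi'$ is its tautological class, then
\[
-K_{\bP(\sE')}=(r-1)\xi'+D+\sM
\]
is ample and $\xi'-\sM$ is nef.
The Kodaira vanishing theorem gives
\[
\operatorname{Ext}^1(\sM,\sE')=H^1\bigl(\bP(\sE'),\xi'-\sM\bigr)=0.
\]
Hence $\sE\simeq\sM\oplus\sE'$.\qedhere
\end{step}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

Assume that \ref{s1} does not hold.
By Proposition~\ref{prop:split}, every fiber of $\varphi$ has dimension at most $n-1$.
Then $r\leq n$ by Lemma~\ref{lem:fiber}.

\begin{case}
$b=r$.
\end{case}

If every fiber has dimension at most $r-1$, then \ref{s2} holds by Lemma~\ref{lem:bundle}.
Otherwise some fiber has a component $\Sigma$ of dimension $d\geq r$.
Since $L$ vanishes on $\Sigma$, relation \eqref{eq:groth} gives $c_r(\sF)\cdot H^{d-r}\cdot\Sigma=0$.
So \ref{s3} holds with $S=\pi_*\Sigma$.

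\begin{case}
$b<r$.
\end{case}

By Proposition~\ref{prop:BG}, there is a component $Z$ of $\Exc(\varphi)$ with $\dim Z\geq n+a-1$.
Put $\nu=\dim\varphi(Z)$ and $d=\dim Z-\nu$.
By Lemma~\ref{lem:fiber},
\[
b\leq r-1\leq d\leq n-1.
\]
In particular $\nu\geq a$.
From \eqref{eq:Lg} and $L^{\nu+1}\cdot Z=0$ we obtain
\[
0=g\cdot L^\nu\cdot H^{d-b}\cdot Z=(-1)^bc_b(\sF)\cdot H^{d-b}\cdot(L^\nu\cdot Z).
\]
A positive multiple of $L^\nu\cdot Z$ is represented by a nonzero effective $d$-cycle contained in finitely many fibers of $\varphi$.
As $\pi$ is finite on these fibers, the push-forward $S$ of this cycle satisfies \ref{s3}.
\qed

\section{A rule of signs}\label{sect:sign}

In this section and in Subsections~\ref{sect:roots} and \ref{sect:rho} we assume the following.

\begin{setting}\label{set:cyclic}
In Setting~\ref{set}, we have $r\leq n$ and $c_k(\sF)=\gamma_kH^k$ with $\gamma_k\in\bQ$ for all $k$.
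We put
\[
f(z)=\sum_{k=0}^r(-1)^k\gamma_kz^{r-k}\in\bQ[z].
\]
\end{setting}

Our aim here is the following statement.

\begin{proposition}\label{prop:sign}
Let $p(z)=\sum_{j=0}^np_jz^j\in\bR[z]$ be divisible by $f$, with $p_j\neq0$ for all $j$.
Then the sequence $p_0,\dots,p_n$ changes sign at least $r$ times.
\end{proposition}

The proof combines two known ideas.
One is the link between the Hodge--Riemann relations and totally positive Toeplitz matrices, due to Marques, McDaniel and Seceleanu \cite{MMS25}.
The other is Schoenberg's method for locating zeros by counting sign changes \cite{Sch55}.
We give the argument in the form needed here.

Let $A=\bigoplus A^k$ be the subalgebra of $H^*(P,\bR)$ generated by $L$ and $H$, with $A^k\subset H^{2k}(P,\bR)$.
By \eqref{eq:groth} and the Leray--Hirsch theorem,
\[
A\simeq\bR[L,H]/\bigl(H^{n+1},\,H^rf(L/H)\bigr).
\]
It has the basis
\begin{equation}\label{eq:basis}
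L^iH^j\qquad(0\leq i\leq r-1,\ 0\leq j\leq n).
\end{equation}
Since $A$ is an Artinian complete intersection with top degree $N$, the intersection pairing $A^k\times A^{N-k}\to\bR$ is perfect.

For $0<\varepsilon<1$, put $x=L+\varepsilon H$ and $y=H+\varepsilon L$.
These classes generate $A$.
They are ample, because $L$ and $H$ are nef and $L+\tau H$ is ample.
Put $t_i=x^iy^{N-i}\in\bR$ for $0\leq i\leq N$, and consider the $r\times(n+1)$ matrix
\[
T=(t_{r-1-i+j})_{0\leq i\leq r-1,\ 0\leq j\leq n}.
\]

\begin{lemma}\label{lem:TP}
All minors of $T$ are positive.
\end{lemma}

\begin{proof}
We use the mixed Hodge--Riemann relations \cite[Theorem~A]{DN06} in the following form.
Let $\Omega$ be a product of $N-2k$ K\"ahler classes and $\omega$ another K\"ahler class.
If $u\neq0$ is a real class of type $(k,k)$ with $u\,\Omega\,\omega=0$, then $(-1)^ku^2\Omega>0$.

\setcounter{step}{0}
\begin{step}
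Let $0\leq k\leq r-1$, so that $\dim A^k=k+1$, and let $\Omega$ be a monomial in $x,y$ of degree $N-2k$.
We claim that the form $(u,v)\mapsto uv\,\Omega$ on $A^k$ is nondegenerate, with determinant of sign $(-1)^{k(k+1)/2}$.

This is clear for $k=0$.
Let $k\geq1$.
On the hyperplane $yA^{k-1}\subset A^k$, the form is the one defined by $\Omega y^2$ on $A^{k-1}$.
By induction it is nondegenerate there, with determinant of sign $(-1)^{k(k-1)/2}$.
Let $u$ span the orthogonal complement.
Then $u\,\Omega\,y\in A^{N-k+1}$ is orthogonal to $A^{k-1}$, so it is zero.
Hence $(-1)^ku^2\Omega>0$, which proves the claim.
\end{step}

\begin{step}
Consider a submatrix of $T$ formed by $k+1$ consecutive rows and $k+1$ consecutive columns.
Reversing its rows multiplies the determinant by $(-1)^{k(k+1)/2}$.
The resulting matrix is $(t_{d+i+j})_{0\leq i,j\leq k}$ for some $d$ with $0\leq d\leq N-2k$.
This is the matrix of the form in Step~1 for $\Omega=x^dy^{N-2k-d}$, in the basis $x^iy^{k-i}$.

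Thus all minors with consecutive rows and columns are positive.
By Fekete's criterion \cite[Chapter~2]{Pin10}, this implies that all minors are positive.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
Since $f$ divides $p$, we have $\sum p_jL^jH^{n-j}=0$ in $A$.
Rewrite this homogeneous polynomial as $\sum p_j'x^jy^{n-j}$.
For small $\varepsilon$, each $p_j'$ has the sign of $p_j$.
Multiplying the relation by the monomials $x^{r-1-i}y^i$ gives
\[
\sum_{j=0}^np_j'T_j=0,
\]
where $T_0,\dots,T_n$ are the columns of $T$.

Suppose that there are at most $r-1$ sign changes.
Divide $\{0,\dots,n\}$ into $r$ nonempty consecutive intervals $J_1,\dots,J_r$, on each of which the sign is constant.
Put $w_i=\sum_{j\in J_i}|p_j'|\,T_j$.
The relation above shows that $w_1,\dots,w_r$ are linearly dependent.
But $\det(w_1,\dots,w_r)$ is a combination of $r\times r$ minors of $T$ with positive coefficients.
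It is positive by Lemma~\ref{lem:TP}, a contradiction.
\end{proof}

\section{Case $\varphi$ is a $\bP^{r-1}$-bundle}\label{sect:bundle}

In the first two subsections we assume Setting~\ref{set:cyclic} and condition \ref{s2} of Theorem~\ref{thm:structure}.
Thus $f(0)\neq0$ and $\dim Y=n$.
Put $m=n+1$.

\subsection{Chern roots of $\sF$}\label{sect:roots}

\begin{proposition}\label{prop:roots}
There is a real number $\varrho>0$ such that the roots of $f$ are
\[
\varrho\exp\bigl(k\pi\sqrt{-1}/m\bigr),\qquad k=r-1,\ r-3,\ \dots,\ -(r-1).
\]
\end{proposition}

\begin{proof}
Let $\sum_{i<r}R_iz^i$ be the remainder of $z^m$ on division by $f$.
Since $L^m=0$, we have $\sum_{i<r}R_iL^iH^{m-i}=0$ in $A$.
The monomials with $i\geq1$ belong to the basis \eqref{eq:basis}, so $R_i=0$ for $i\geq1$.
Hence $f$ divides $z^m-\kappa$ for some $\kappa\in\bQ$, and $\kappa\neq0$ because $f(0)\neq0$.

Put $\varrho=|\kappa|^{1/m}$ and $\lambda_k=\varrho\exp(k\pi\sqrt{-1}/m)$.
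The roots of $z^m-\kappa$ are the $\lambda_k$ with $k$ in one parity class.
We claim that every such root with $|k|\leq r$ is a root of $f$.
By conjugation we may assume that $0\leq k\leq r$.

Suppose that $f(\lambda_k)\neq0$.
Then $f$ divides
\[
\frac{z^m-\kappa}{z-\lambda_k}=\sum_{j=0}^n\lambda_k^jz^{n-j}.
\]
Multiply this polynomial by $\exp(\pi\sqrt{-1}/2m)$ and take the imaginary parts of the coefficients.
Since $f$ is real, it divides
\[
\sum_{j=0}^n\varrho^j\sin(\theta_j)\,z^{n-j},\qquad\theta_j=\frac{(2jk+1)\pi}{2m}.
\]
No $\theta_j$ is a multiple of $\pi$, so all coefficients are nonzero.
If $k=0$, they have the same sign.
If $k\geq1$, then $0<\theta_0<\dots<\theta_n<k\pi$, so there are at most $k-1$ sign changes.
Both cases contradict Proposition~\ref{prop:sign}, and the claim follows.

The numbers $\lambda_k$ with $|k|\leq r$ are distinct, since $r<m$.
If the parity class were that of $r$, then $f$ would have $r+1$ roots.
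So it is the class of $r-1$, and the claim gives all $r$ roots of $f$.
\end{proof}

\begin{corollary}\label{cor:nr}
Either $r=n$, or $(n,r)$ is one of $(3,2)$, $(5,2)$, $(5,3)$, $(5,4)$.
\end{corollary}

\begin{proof}
Assume that $r<n$, that is, $r\leq m-2$.
Put $\zeta=\exp(2\pi\sqrt{-1}/m)$.
For $1\leq j\leq m-1$, let $\mu(j)$ be the number of ordered pairs $(\lambda,\lambda')$ of roots of $f$ with $\lambda/\lambda'=\zeta^j$.
By Proposition~\ref{prop:roots},
\[
\mu(j)=\max\{r-j,0\}+\max\{r-m+j,0\}.
\]
So $\mu(1)=r-1$.
For $2\leq j\leq m-2$, the number $\mu(j)$ is one of $0$, $r-j$, $r-m+j$ and $2r-m$.
Each of these is at most $r-2$.

Since $f\in\bQ[z]$, the Galois group of $\overline{\bQ}/\bQ$ permutes its roots.
Hence $\mu(j)=\mu(1)$ whenever $j$ is prime to $m$.
It follows that $\pm1$ are the only units modulo $m$.
As $m\geq r+2\geq4$, we get $m=4$ or $6$.
\end{proof}

\subsection{Picard number of $X$}\label{sect:rho}

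\begin{lemma}\label{lem:rho}
We have $\rho_X=1$, and $(X,\sE)$ is a Mukai pair.
\end{lemma}

\begin{proof}
Let $R$ be the ray of Lemma~\ref{lem:bundle}, and let $B$ be a divisor on $X$ with $\pi^*B\cdot R=0$.
Then $\pi^*B$ is pulled back from $Y$.
Since $\dim Y=n$,
\begin{equation}\label{eq:B}
B\cdot L^n=B^2\cdot L^{n-1}=0\quad\text{in $H^{2n+2}(P,\bQ)$.}
\end{equation}

The Segre classes of $\sF$ are polynomials in its Chern classes.
So $\pi_*L^{r-1+k}=s_kH^k$ with $s_k\in\bQ$, and $s_kH^n=L^{r-1+k}\cdot H^{n-k}$.
We have $s_0=1$.
Also $s_{n-r+1}>0$, because $L^n$ is a positive multiple of the class of a fiber of $\varphi$.
The Khovanskii--Teissier inequalities for the nef classes $L$ and $H$ \cite[Section~1.6]{Laz04} then give $s_k>0$ for $0\leq k\leq n-r+1$.

Multiply \eqref{eq:B} by $H^{r-2}$ and push forward to $X$.
We obtain
\[
B\cdot H^{n-1}=B^2\cdot H^{n-2}=0.
\]
By the Hodge index theorem, $B\equiv0$.
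Thus intersection with a curve in $R$ is injective on $N^1(X)_\bQ$, and $\rho_X=1$.
Taking $B=D$ gives $D\equiv0$.
Since $X$ is Fano, $D$ is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use induction on $r$, the case $r=1$ being trivial.
Choose $H$ with $c_k(\sE)\in\bQ\cdot H^k$ for all $k$.
The same then holds for $\sF$.
In particular $c_b(\sF)$ is a nonzero multiple of $H^b$, so case \ref{s3} of Theorem~\ref{thm:structure} does not occur.

\begin{case}
Theorem~\ref{thm:structure}~\ref{s1} holds.
\end{case}

The bundle $\sE'$ is ample.
It has cyclic Chern classes, since $c(\sE)=(1+\tau H)\,c(\sE')$.
Moreover $-(K_X+\det\sE')=D+\sM$ is ample, so $(X,\sE')$ is none of the Mukai pairs \ref{a}--\ref{f}.
By induction $\sE'$ splits, and so does $\sE$.

\begin{case}
Theorem~\ref{thm:structure}~\ref{s2} holds.
\end{case}

Here $c_r(\sF)\neq0$, so $r\leq n$ and we are in Setting~\ref{set:cyclic}.
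By Lemma~\ref{lem:rho}, $(X,\sE)$ is a Mukai pair with $\rho_X=1$.
Assume that $\sE$ does not split.
We go through the values in Corollary~\ref{cor:nr}.

If $r=n$, then Theorem~\ref{thm:known}~(1) gives \ref{a}.
Theorem~\ref{thm:known}~(2) excludes $(n,r)=(5,4)$, and for $(n,r)=(3,2)$ it gives \ref{b} or \ref{c}.

If $(n,r)=(5,3)$, we apply Theorem~\ref{thm:known}~(3).
The classes $c_2(\sS_{V_5}^*)$ and $c_2(\sQ_{V_5})$ are the restrictions of the two Schubert classes of codimension two.
They are linearly independent by the Lefschetz hyperplane theorem, and their sum is the square of the hyperplane class.
Hence the two pairs on $V_5$ do not have cyclic Chern classes, and we obtain \ref{d}.

If $(n,r)=(5,2)$, then Theorem~\ref{thm:ranktwo} gives \ref{e} or \ref{f}.
The twist is fixed by $c_1(\sE)=c_1(X)$.
\qed

\section{Proofs of the corollaries}\label{sect:cor}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
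Since $2r\leq n$, the hard Lefschetz theorem gives $b_{2k}(X)=1$ for all $k\leq r$.
So $\rho_X=1$ and $\sE$ has cyclic Chern classes.
If $K_X+\det\sE$ is not ample, then Theorem~\ref{thm:main} applies.
Only \ref{e} and \ref{f} satisfy $2r\leq n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
We have $\rho_X=1$, and $H^{2k}(X,\bQ)=\bQ\cdot H^k$ for $2k\neq n$ by Poincar\'e duality.
If $\sE$ has cyclic Chern classes, then Theorem~\ref{thm:main} gives (1).
Otherwise $n=2h$ and $c_h(\sE)\notin\bQ\cdot H^h$.
The primitive part of $c_h(\sE)$ is then a nonzero algebraic class.

Removing a line bundle summand preserves all these conditions.
So we may assume that $\sE$ has no such summand, and we must show that $h\leq r\leq h+1$.
The first inequality holds because $c_h(\sE)\neq0$.
For the second we apply Theorem~\ref{thm:structure}.
Note that $c_h(\sF)\notin\bQ\cdot H^h$.

Assume \ref{s2}.
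The Segre class $\pi_*L^{r-1+h}$ equals $\pm c_h(\sF)$ modulo $\bQ\cdot H^h$, so it is nonzero.
Since $L^{n+1}=0$, we get $r-1+h\leq n$, that is, $r\leq h+1$.

Assume \ref{s3}.
Then $c_b(\sF)$ is not a multiple of $H^b$, so $b=h$.
Suppose that $d>h$.
The class $c_h(\sF)\cdot H$ is a multiple of $H^{h+1}$, and \ref{s3} forces it to vanish.
Thus $c_h(\sF)$ is primitive.
The polynomials $c_h^2$ and $c_h(c_1^h-c_h)$ are nonnegative combinations of Schur polynomials.
Since $\sF$ is nef, the theorem of Fulton and Lazarsfeld \cite[Section~8.3]{Laz04} gives
\[
0\leq c_h(\sF)^2\leq c_h(\sF)\cdot c_1(\sF)^h=0.
\]
By the Hodge--Riemann relations $c_h(\sF)=0$, a contradiction.
Hence $d=h$, and $r-1\leq d$ gives $r\leq h+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
Let $\sE$ be the bundle.
It has cyclic Chern classes, and $\rho_X=1$.
Since $K_Z=(K_X+\det\sE)|_Z$ is not ample, $-(K_X+\det\sE)$ is nef.
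All the pairs \ref{a}--\ref{f} have $n-r\leq3$.
So $\sE$ is a direct sum of ample line bundles by Theorem~\ref{thm:main}, and $Z$ is cut out by the $r$ components of the section.
\end{proof}

\end{document}
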